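\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\arabic*)}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\LC}{LC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{A Gleason--Montgomery Theorem for Mal'tsev Spaces and Its Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
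\maketitle

\begin{abstract}
We prove that a finite-dimensional locally compact metrizable space with a continuous Mal'tsev operation remains locally compact, and keeps its dimension, when the path components of its open sets are declared open. This extends a structure theorem of Gleason and Montgomery from groups to every congruence-permutable variety. As a first application, we show that a finite-dimensional locally compact metrizable loop or quasigroup is either locally connected or locally the product of a rational homology manifold and a Cantor set. As a second, we show that a finite-dimensional continuum which is a retract of a topological group has dense path components, and is locally connected exactly when its first \v Cech cohomology group is finitely generated.
\end{abstract}

\section*{Introduction}

Mal'tsev~\cite{Maltsev} showed that congruences permute throughout a variety of algebras precisely when some term satisfies $m(x,y,y)=m(y,y,x)=x$. Groups, loops, quasigroups, residuated lattices and MV-algebras all have such a term. A recurring theme of topological algebra since then has been to decide how much of the theory of topological groups follows from these two identities.

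One approach is to place the algebra inside a group. Sipacheva~\cite{Sipacheva} proved that every compact space with a continuous Mal'tsev operation is a retract of a topological group. This fails without compactness~\cite{GRS}. Jia, Zhao and Yang~\cite{JZY} recently proved it for all topological MV-algebras, and used the ambient group to obtain separation, covering and chain properties. For related results and questions on general Mal'tsev spaces, see \cite{FG,Uspenskij}.

Such retractions do not give access to the structure theory of locally compact groups, because the ambient group need not be locally compact. In fact a compact Mal'tsev space need not be a retract of any compact group~\cite{Cauty}. The topological part of that theory is due to Gleason~\cite{Gleason} and Montgomery~\cite{Montgomery}: a locally compact group of positive dimension contains arcs, and a finite-dimensional one is locally the product of a locally connected set and a zero-dimensional set. The solution of Hilbert's fifth problem later identified the first factor as a local Lie group~\cite{MZ}. In particular, the path components of open sets generate a locally compact topology of full dimension. We call the topology so generated the \emph{leaf topology}, and ask:

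\medskip
\emph{Is the leaf topology of a finite-dimensional locally compact Mal'tsev space locally compact and of the same dimension?}
\medskip

For algebras with division there is a sharper question:

\medskip
\emph{Is every finite-dimensional locally compact loop locally the product of a locally connected space and a zero-dimensional space?}
\medskip

The theory of topological loops goes back to Hofmann~\cite{Hofmann58}; see the survey~\cite{HS}. The structure results of this kind that we know for loops assume a weak associative law or an invariant uniformity \cite{Hofmann62,Hudson63,Hudson65}. For Mal'tsev spaces, the closest result is the theorem of van Mill and Ridderbos~\cite{vMR} that a continuum with the fixed point property is locally connected if it is a retract of a topological group. We know of no earlier result that produces even one arc under the hypotheses of either question, when the dimension is positive.

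\medskip
\noindent\textbf{The present paper.}
We answer both questions affirmatively for metrizable spaces. The difficulty is that there is no Haar measure, and that errors accumulate in long non-associative products. Our substitute for Haar measure is a linear functional on locally constant functions, obtained from a cohomology class of top degree. Convolution against it gives operators of finite rank which satisfy an exact cocycle identity. If two nearby points of a small continuum could not be joined by a much smaller one, a single operator would have both trace $0$ and trace $1$.

Several ingredients have classical models. Lemma~\ref{lem:hopf} is a local form of Hopf's argument for $H$-spaces~\cite{Hopf}. The rigidity of top-dimensional cycles under connected families of translations is familiar from Montgomery's work. The relation between cycles and transverse measures is that of Ruelle and Sullivan~\cite{RS}, and the convolution operators imitate the proof of the Peter--Weyl theorem.

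\medskip
\noindent\textbf{Main results.}
Let $X$ be finite-dimensional, locally compact and metrizable.

\begin{itemize}
\item \emph{Structure of Mal'tsev spaces.}
If $X$ has a continuous Mal'tsev operation, then its leaf topology is locally compact, has the same dimension as $X$, and is cohomologically locally connected over every field (Theorem~\ref{thm:main}).

\item \emph{Loops and quasigroups.}
If $X$ is a topological quasigroup, or just a rectifiable space, then it is locally connected or is locally the product of a leaf and a Cantor set (Theorem~\ref{thm:product}). The leaves are manifolds when $\dim X\le2$. A compact connected one-dimensional loop is homeomorphic to a circle or a solenoid (Corollary~\ref{cor:low}).

\item \emph{Retracts of topological groups.}
If $X$ is a continuum and a retract of a topological group, then its path components are dense. It is locally connected if and only if $H^1(X;\Z)$ is finitely generated (Theorem~\ref{thm:continua}). The tree-like retracts of topological groups are exactly the dendrites (Corollary~\ref{cor:dendrite}).
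\end{itemize}

Section~\ref{sec:prelim} collects definitions and standard facts. Section~\ref{sec:main} proves the structure theorem. Section~\ref{sec:app} applies it to loops and to retracts of groups, and Section~\ref{sec:end} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Except for ambient topological groups, all spaces are metrizable, and $d$ denotes a compatible metric. A \emph{continuum} is a nonempty compact connected space, and $\dim$ is covering dimension.

\begin{definition}
A \emph{Mal'tsev space} is a space $X$ with a continuous map $m:X^3\to X$ such that $m(x,y,y)=m(y,y,x)=x$. Its \emph{translations} are the maps
\[
\tau_{x,y}:X\longrightarrow X,\qquad \tau_{x,y}(v)=m(y,x,v).
\]
\end{definition}

The two identities say that $\tau_{x,y}(x)=y$ and $\tau_{x,x}=\id$. Translations need not be injective or surjective.

\begin{definition}[see \cite{BR}]
A space $X$ is \emph{rectifiable} if there are a point $e$ and homeomorphisms $h_x:X\to X$ $(x\in X)$ such that $h_x(e)=x$, and $h_x(y)$ and $h_x^{-1}(y)$ are jointly continuous in $(x,y)$.
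\end{definition}

\begin{example}
If $r:G\to X$ is a retraction of a topological group, then $r(xy^{-1}z)$ is a Mal'tsev operation on $X$. On an MV-algebra $[0,u]$, the retraction of \cite{JZY} gives the operation $(x-y+z)^+\wedge u$. A rectifiable space has the Mal'tsev operation $h_xh_y^{-1}(z)$. A topological quasigroup, that is, a quasigroup with continuous multiplication and divisions, is rectifiable by $h_x(y)=(x/e)y$. This includes all topological loops.
\end{example}

\begin{definition}[cf.\ \cite{GP}]
The \emph{leaf topology} of $X$ has as a base the path components of the open subsets of $X$. We write $X^\lambda$ for the resulting space, and call its components \emph{leaves}.
\end{definition}

The space $X^\lambda$ is locally path connected and has the same paths as $X$. Hence the leaves are, as sets, the path components of $X$, and continuous operations on $X$ remain continuous on $X^\lambda$. For example, the leaves of a solenoid are copies of $\R$.

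We also use the \emph{Mazurkiewicz distance}
\[
\rho(x,y)=\inf\{\diam K: K\subseteq X\text{ is a continuum containing }x\text{ and }y\}.
\]
It is a metric with values in $[0,\infty]$, and $d\le\rho$.

\begin{proposition}[\cite{Kuratowski,Michael}]\label{prop:top}
\leavevmode
\begin{enumerate}
\item The space of components of a compact space is compact, metrizable and zero-dimensional. In particular, a component and a point outside it are separated by a clopen set.
\item A compact space of finite dimension $n\ge0$ contains $n$-dimensional continua of arbitrarily small diameter.
\item A locally compact, locally connected space is locally path connected.
\item A continuous open map of a completely metrizable space onto a separable zero-dimensional space has a continuous section, whose value at one point may be prescribed.
\end{enumerate}
\end{proposition}

We write $H^*$ for \v Cech cohomology and $H^*_c$ for cohomology with compact supports. Coefficients are rational unless indicated. If $O$ is open in a compact space $K$, then $H^*_c(O)=H^*(K,K\setminus O)$. The largest $n$ such that $H^n_c(O)\ne0$ for some open $O$ is denoted by $\dim_\Q K$. We freely use continuity and the K\"unneth formula for compact spaces, and the following facts.

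\begin{proposition}[\cite{Bredon,Spanier}]\label{prop:coh}
Let $K$ be compact.
\begin{enumerate}
\item The group $H^1(K;\Z)=[K,S^1]$ embeds in $H^1(K;\Q)$.
\item Let $f_t:(K,B)\to(K',B')$ be a jointly continuous family of maps of compact pairs, with $t$ in a compact space. For each $\alpha\in H^*(K',B')$, the map $t\mapsto f_t^*\alpha$ is locally constant.
\item We have $\dim_\Q B\le\dim_\Q K\le\dim K$ for closed $B\subseteq K$.
\item Let $n=\dim_\Q K<\infty$ and let $O\subseteq K$ be open. Then $H^n_c(O)\to H^n_c(O\cap B)$ is onto for closed $B$. For any open cover $(O_i)$ of $O$, the images of the spaces $H^n_c(O_i)$ span $H^n_c(O)$.
\end{enumerate}
\end{proposition}

Part (2) is a consequence of continuity. Part (4) follows from the exact sequence of a pair and the Mayer--Vietoris sequence, since $H^{n+1}_c$ vanishes.

For a continuum $K$ and $\eta>0$, the \emph{Vietoris complex} $R_\eta K$ has as simplices the finite subsets of $K$ of diameter less than $\eta$. It is connected, and its edge paths are called \emph{$\eta$-chains}. With any coefficients,
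\[
H^*(K)=\varinjlim_{\eta\to0}H^*(R_\eta K).
\]
If $3\theta\le\eta$, then moving vertices to a finite $\theta$-net deforms the inclusion $R_\theta K\to R_\eta K$ into a finite subcomplex.

An \emph{$\eta$-cocycle} on $K$ assigns an element $c(x,y)$ of some group to each pair with $d(x,y)<\eta$, so that $c(x,y)c(y,z)=c(x,z)$ whenever $\diam\{x,y,z\}<\eta$. The product of $c$ along an $\eta$-chain depends only on the homotopy class of the chain in $R_\eta K$ relative to its ends.

Finally, $\LC(K)$ is the vector space of locally constant functions $K\to\Q$.

\section{The leaf topology of a Mal'tsev space}\label{sec:main}

From now on, $X$ is a nonempty finite-dimensional locally compact Mal'tsev space. Fix $e\in X$. Choose a decreasing base $(U_k)_{k\ge0}$ of compact neighbourhoods of $e$ with $m(U_{k+1}^3)\subseteq U_k$, and let $C_k$ be the component of $e$ in $U_k$. Then
\[
m(C_{k+1}^3)\subseteq C_k,\qquad \bigcap_kC_k=\{e\}.
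\]
The numbers $\dim_\Q C_k$ are non-increasing. After discarding finitely many terms, we may assume that
\begin{equation}\label{eq:dim}
\dim_\Q C_k=n\qquad(k\ge0).
\end{equation}

Our aim is to prove that $d$ and $\rho$ are uniformly equivalent on some $C_l$. We need four lemmas. The first estimates $\rho$ by connectedness in a space of pairs.

\begin{lemma}\label{lem:transport}
Let $L\subseteq X$ be a continuum and $\delta>0$. There is $\omega>0$ with the following properties.
\begin{enumerate}
\item Let $W=\{(x,y)\in L^2:d(x,y)\le\omega\}$, and let $\Theta$ be the component of $W$ containing the diagonal. Then $\rho\le\delta$ on $\Theta$.
\item Suppose that $L=X$. Let $f,g:X\to X$ be continuous, with $d(fv,gv)\le\omega$ for all $v$. If $\rho(fu,gu)<\omega$ for some $u$, then $\rho(fv,gv)\le\delta$ for all $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\omega$ so that $d(\tau_{v,v'}x,x)\le\delta/2$ for $(v,v')\in W$ and $x\in L$. If $(x,y)\in\Theta$, then $\{\tau_{v,v'}x:(v,v')\in\Theta\}$ is a continuum of diameter at most $\delta$ containing $x$ and $y$. This proves (1).

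For (2), join $fu$ to $gu$ by a continuum $K$ of diameter less than $\omega$. The set $\{fu\}\times K\subseteq W$ shows that $(fu,gu)\in\Theta$. Hence the connected set $\{(fv,gv):v\in X\}\subseteq W$ lies in $\Theta$.
\end{proof}

Part (2) should be regarded as a form of the theorem of van Mill and Ridderbos~\cite{vMR}. That theorem follows on taking $f=\id$, $g=\tau_{x,y}$ and $u$ a fixed point of $g$.

The second lemma shows that the continua $C_k$ are acyclic in a relative sense. The product $x\cdot y=m(x,e,y)$ has $e$ as a two-sided unit. Put
\[
\mu_p(x_1,\dots,x_p)=(\cdots(x_1\cdot x_2)\cdots)\cdot x_p .
\]

\begin{lemma}\label{lem:hopf}
Let $\mathbb F$ be a field, $q\ge1$ and $k\ge0$. There is $l\ge k$ such that $H^q(C_k;\mathbb F)\to H^q(C_l;\mathbb F)$ is zero.
\end{lemma}

\begin{proof}
We use coefficients in $\mathbb F$ and induct on $q$. Fix $p>\dim X$ and put $j=k+p$, so that $\mu_p(C_j^p)\subseteq C_k$. By induction there is $l_1\ge j$ such that $H^i(C_j)\to H^i(C_{l_1})$ is zero for $0<i<q$. The K\"unneth formula and the unit law then give
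\begin{equation}\label{eq:primitive}
\mu_p^*u=\sum_{s=1}^p\mathrm{pr}_s^*u\quad\text{on }C_{l_1}^p,\qquad u\in H^q(C_k).
\end{equation}

Suppose that the assertion fails. By continuity, each class in $H^q(C_k)$ vanishes on some $C_l$. We can therefore choose $l_1<l_2<\dots<l_{p+1}$ and $u_1,\dots,u_p\in H^q(C_k)$ such that $u_i$ is nonzero on $C_{l_i}$ and zero on $C_{l_{i+1}}$.

On $C_{l_1}\times\dots\times C_{l_p}$, formula \eqref{eq:primitive} becomes $\mu_p^*u_i=\sum_{s\le i}\mathrm{pr}_s^*u_i$. The only permutation $s$ with $s(i)\le i$ for all $i$ is the identity. Hence the component of $\mu_p^*(u_1\cdots u_p)$ of multidegree $(q,\dots,q)$ is
\[
u_1|_{C_{l_1}}\otimes\dots\otimes u_p|_{C_{l_p}}\ne0.
\]
Thus $H^{pq}(C_k)\ne0$, although $pq>\dim X$.
\end{proof}

The third lemma turns a condition on $H^1$ into a statement about chains.

\begin{lemma}\label{lem:chains}
Let $K\subseteq K_1\subseteq K_2$ be continua containing $e$, with $m(K_1^3)\subseteq K_2$. Suppose that the group
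\[
A=H^1(K;\Z)\cap\operatorname{im}\bigl(H^1(K_1;\Q)\to H^1(K;\Q)\bigr)
\]
is finitely generated. Then for each $\eta>0$ there is $\theta\in(0,\eta)$ with the following property. If $a,b\in K$, $d(a,b)<\theta$ and $0<\varepsilon<\theta$, then the edge $(a,b)$ is homotopic in $R_\eta K_2$, relative to its ends, to an $\varepsilon$-chain.
\end{lemma}

\begin{proof}
Choose $\eta'\le\eta$ such that $d(x\cdot y,x'\cdot y')<\eta$ whenever $x,x',y,y'\in K_1$ and $d(x,x'),d(y,y')<\eta'$. Let $(x_i)$ and $(y_j)$ be closed $\eta'$-chains at $e$ in $K_1$. The grid $(x_i\cdot y_j)$ shows that they commute in $\pi_1(R_\eta K_2,e)$. Therefore
\begin{equation}\label{eq:abelian}
\pi_1(R_{\eta'}K_1,e)\to\pi_1(R_\eta K_2,e)\quad\text{factors through}\quad H:=H_1(R_{\eta'}K_1;\Z).
\end{equation}

For $\theta\le\eta'/3$, let $J_\theta$ be the image of $H_1(R_\theta K;\Z)$ in $H$. These groups are finitely generated and decrease as $\theta\to0$. We claim that they are eventually constant.

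Let $J=J_{\theta_1}$ have the least rank, so that $J_\theta$ has finite index in $J$ for $\theta\le\theta_1$. Each $\varphi\in\Hom(J,\Q)$ defines a class in $H^1(R_{\theta_1}K;\Q)$, and hence a class $[\varphi]\in H^1(K;\Q)$. If $[\varphi]=0$, then $\varphi$ vanishes on some $J_\theta$, so $\varphi=0$. Since $\varphi$ extends to $H$, the class $[\varphi]$ extends to $K_1$. It is integral if $\varphi$ belongs to one of the lattices
\[
\Lambda_\theta=\{\varphi\in\Hom(J,\Q):\varphi(J_\theta)\subseteq\Z\}.
\]
So the increasing union of the $\Lambda_\theta$ embeds in $A$, and the $\Lambda_\theta$ are eventually constant. By duality of lattices, so are the images of the $J_\theta$ in $J$ modulo torsion. The torsion subgroup of $J$ is finite, and the claim follows.

Fix $\theta$ with $J_\varepsilon=J_\theta$ for all $\varepsilon<\theta$. Given $a,b,\varepsilon$, choose $\varepsilon$-chains $\beta$ from $e$ to $a$ and $\beta'$ from $b$ to $e$ in $K$. The class of the closed chain $\beta\,(a,b)\,\beta'$ lies in $J_\theta=J_\varepsilon$. It is therefore the class of a closed $\varepsilon$-chain $\gamma$ at $e$. By \eqref{eq:abelian}, the edge $(a,b)$ is homotopic in $R_\eta K_2$ to $\beta^{-1}\gamma\beta'^{-1}$.
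\end{proof}

The fourth lemma provides the substitute for Haar measure. It is essential that $k$ does not depend on $\sigma$.

\begin{lemma}\label{lem:haar}
There is $k\ge3$ with the following property. For every $\sigma>0$ there are compact sets $N\subseteq N'\subseteq C_2$ with $\diam N'<\sigma$, a linear map $\nu:\LC(N)\to\Q$ with $\nu(1)=1$, and $\eta>0$, such that
\begin{equation}\label{eq:invariance}
\tau_{x,x'}(N)\subseteq N',\qquad \nu(\varphi\circ\tau_{x,x'}|_N)=\nu(\varphi|_N)
\end{equation}
for all $\varphi\in\LC(N')$ and all $x,x'\in C_k$ with $d(x,x')<\eta$.
\end{lemma}

\begin{proof}
Put $Y=C_3$ and $Y'=C_2$. For $x,x'\in C_3$ we regard $\tau_{x,x'}$ as a map $Y\to Y'$. When $x=x'$ it is the inclusion $\iota$.

By \eqref{eq:dim} there is an open set $O\subseteq Y'$ with $H^n_c(O\cap Y)\ne0$. Since also $\dim_\Q Y'=n$, Proposition~\ref{prop:coh}(4) gives an open set $O_1\subseteq Y'$ with $\overline{O_1}\subseteq O$ such that $H^n_c(O_1)\to H^n_c(O\cap Y)$ is nonzero. The compact sets $Y\setminus O$ and $\overline{O_1}$ are disjoint. We may therefore choose $k\ge3$ such that
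\begin{equation}\label{eq:k}
\tau_{x,x'}(Y\setminus O)\cap O_1=\emptyset\qquad\text{for all }x,x'\in C_k.
\end{equation}

Let $\sigma>0$ and $s=\sigma/8$. By Proposition~\ref{prop:coh}(4) again, there are an open set $P\subseteq O_1$ with $\diam P<2s$ and a class $\alpha\in H^n_c(P)$ with nonzero image in $H^n_c(O\cap Y)$. Put
\[
P_1=\{y\in O\cap Y:d(y,P)<s\},\qquad N=\overline{P_1},\qquad N'=\{y\in Y':d(y,P)\le2s\}.
\]
Then $N\subseteq N'$ and $\diam N'<\sigma$.

Choose $\eta$ so that $\tau=\tau_{x,x'}$ moves each point of $Y$ by less than $s$ whenever $x,x'\in C_k$ and $d(x,x')\le\eta$. Then $\tau(N)\subseteq N'$, and $\tau^{-1}(P)\subseteq P_1$ by \eqref{eq:k}. Thus $\tau$ is a map of pairs $(Y,Y\setminus P_1)\to(Y',Y'\setminus P)$, and induces
\[
\tau^*:H^n_c(P)\longrightarrow H^n_c(P_1).
\]
By Proposition~\ref{prop:coh}(2) and compactness of the diagonal of $C_k$, we may decrease $\eta$ so that $\tau^*\alpha=\iota^*\alpha$ for all these $\tau$.

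Let $j:H^n_c(P_1)\to H^n_c(O\cap Y)$ be extension by zero. Since $j\iota^*\alpha\ne0$, there is a linear functional $z$ on $H^n_c(O\cap Y)$ with $z(j\iota^*\alpha)=1$. Locally constant functions act on cohomology by cup product, and we define
\[
\nu(\psi)=z\bigl(j(\psi\,\iota^*\alpha)\bigr),\qquad\psi\in\LC(N).
\]
Then $\nu(1)=1$. For $\varphi\in\LC(N')$ we have
\[
\nu(\varphi\circ\tau|_N)=z\bigl(j((\varphi\circ\tau)\,\tau^*\alpha)\bigr)=z\bigl(j\tau^*(\varphi\alpha)\bigr).
\]
The homomorphism $j\tau^*$ is induced by $\tau$ viewed as a map $(Y,Y\setminus O)\to(Y',Y'\setminus P)$. By \eqref{eq:k}, this map of pairs is defined for every $(x,x')$ in the connected space $C_k^2$. Proposition~\ref{prop:coh}(2) gives $j\tau^*=j\iota^*$, which proves \eqref{eq:invariance}.
\end{proof}

We now combine the four lemmas.

\begin{proposition}\label{prop:key}
There is $l$ such that $d$ and $\rho$ are uniformly equivalent on $C_l$.
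\end{proposition}

\begin{proof}
Take $k$ from Lemma~\ref{lem:haar}. By Lemma~\ref{lem:hopf}, choose $l\ge k+1$ such that $H^1(C_{k+1})\to H^1(C_l)$ is zero. Fix $\delta>0$.

\smallskip
\noindent\emph{Step 1: choice of constants.}
Take $\omega$, $W$ and $\Theta$ from Lemma~\ref{lem:transport} with $L=C_0$. Choose $\sigma\in(0,\omega/4)$ such that
\begin{equation}\label{eq:sigma}
d(\tau_{x,x'}y,\tau_{x,x'}w)\le\omega,\qquad d(\tau_{w,y}v,v)\le\omega/4
\end{equation}
for all $x,x',v,w,y\in C_2$ with $d(w,y)<\sigma$. Take $N$, $N'$, $\nu$ and $\eta$ from Lemma~\ref{lem:haar}.

Call $\tau_{x,x'}$ \emph{short} if $x,x'\in C_k$ and $d(x,x')<\eta$. Short translations map $C_2$ into $C_1$ and $C_1$ into $C_0$. Decrease $\eta$ so that $\eta\le\omega$ and short translations move each point of $C_1$ by at most $\omega/4$. Finally, take $\theta$ from Lemma~\ref{lem:chains} for the continua $C_l\subseteq C_{k+1}\subseteq C_k$, for which $A=0$.

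We claim that $\rho(a,b)\le\delta$ whenever $a,b\in C_l$ and $d(a,b)<\theta$. Suppose that this fails for $a,b$. Then $(a,b)\in W\setminus\Theta$, so there is a locally constant function
\[
\kappa:W\longrightarrow\{0,1\},\qquad\kappa|_\Theta=1,\qquad\kappa(a,b)=0.
\]

\smallskip
\noindent\emph{Step 2: identities for $\kappa$.}
Let $y,w\in N'$, and let $x,x',x''\in C_k$ form a set of diameter less than $\eta$. Then
\begin{align}
\kappa(\tau_{x,x'}y,\tau_{x,x'}w)&=\kappa(y,w),\label{eq:k1}\\
\kappa(y,\tau_{x',x''}\tau_{x,x'}w)&=\kappa(y,\tau_{x,x''}w),\label{eq:k2}\\
\kappa(y,\tau_{a,b}y)&=0.\label{eq:k3}
\end{align}
Each identity holds because a locally constant function on a continuum is constant.

For \eqref{eq:k1}, the left side is defined for all $(x,x')\in C_k^2$ by \eqref{eq:sigma}, and we may take $x=x'$.

For \eqref{eq:k2}, let $g$ be either $\tau_{x',x''}\tau_{x,x'}$ or $\tau_{x,x''}$. It maps $C_2$ into $C_0$ and moves points of $C_2$ by at most $\omega/2$. So $v\mapsto\kappa(\tau_{w,y}v,gv)$ is defined on $C_2$. Comparing its values at $w$ and at $x$ gives $\kappa(y,gw)=\kappa(\tau_{w,y}x,x'')$. The right side is the same for both choices of $g$.

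For \eqref{eq:k3}, the left side is defined for all $y\in C_2$, and vanishes at $y=a$.

\smallskip
\noindent\emph{Step 3: convolution operators.}
Put $E=\LC(N')$. For each short translation define $T_{x,x'}:E\to E$ by
\[
(T_{x,x'}f)(w)=\nu_y\bigl[\kappa(y,\tau_{x,x'}w)\,f(y)\bigr],\qquad w\in N',
\]
where $\nu_y$ means that $\nu$ is applied in the variable $y\in N$. The operator $T=T_{x,x}$ does not depend on $x$.

The function $\kappa(y,\tau_{x,x'}w)$ is locally constant on the compact space $N\times N'$. It is therefore a finite sum $\sum_i\phi_i(y)\psi_i(w)$ with locally constant factors. Hence $T_{x,x'}$ has finite rank, and its trace is
\[
\sum_i\nu(\phi_i\psi_i|_N)=\nu_y\bigl[\kappa(y,\tau_{x,x'}y)\bigr].
\]
Since $\kappa(y,y)=1$ and $\nu(1)=1$, identity \eqref{eq:k3} gives
\begin{equation}\label{eq:traces}
\tr T=1,\qquad\tr T_{a,b}=0.
\end{equation}

Let $h\in E$ and $w\in N'$. Apply \eqref{eq:invariance} to $\varphi=\kappa(\,\cdot\,,\tau_{x,x'}w)\,h$, and then use \eqref{eq:k1}. This gives
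\[
(T_{x,x'}h)(w)=\nu_y\bigl[\kappa(y,w)\,h(\tau_{x,x'}y)\bigr].
\]
If $h=T_{x',x''}f$, then $h(\tau_{x,x'}y)=(T_{x,x''}f)(y)$ for $y\in N$, by \eqref{eq:k2}. Consequently
\begin{equation}\label{eq:cocycle}
T_{x,x'}T_{x',x''}=T\,T_{x,x''}.
\end{equation}
Taking $x''=x'$ shows that every $T_{x,x'}$ commutes with $T$.

\smallskip
\noindent\emph{Step 4: comparison of traces.}
As $T$ has finite rank, for large $q$ we have $E=E_0\oplus E_1$, where $E_0=\ker T^q$ and $E_1=\operatorname{im}T^q$. The space $E_1$ is finite-dimensional and $T$ is invertible on it. Every $T_{x,x'}$ preserves both summands.

By \eqref{eq:cocycle}, the operators $c(x,x')=(T|_{E_1})^{-1}T_{x,x'}|_{E_1}$ form an $\eta$-cocycle on $C_k$ with values in $\mathrm{GL}(E_1)$. Since $\kappa$ is uniformly locally constant, there is $\varepsilon\in(0,\theta)$ such that $T_{x,x'}=T$ whenever $d(x,x')<\varepsilon$. So the product of $c$ along any $\varepsilon$-chain is the identity. By the choice of $\theta$, we get $c(a,b)=1$. Thus $T_{a,b}=T$ on $E_1$.

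We next show that $T_{a,b}$ is nilpotent on $E_0$. Suppose that $Tf=0$. For $w\in N$ we have $\tau_{a,b}w\in N'$, so
\[
(T_{a,b}f)(w)=(Tf)(\tau_{a,b}w)=0.
\]
Since $T_{a,b}h$ depends only on $h|_N$, it follows that $T_{a,b}^2f=0$. So $T_{a,b}^2$ annihilates $\ker T$. Because it commutes with $T$, it maps $\ker T^i$ into $\ker T^{i-1}$ for each $i\ge1$. Hence $T_{a,b}^{2q}$ annihilates $E_0$.

Nilpotent operators of finite rank have trace zero. Therefore
\[
\tr T_{a,b}=\tr(T_{a,b}|_{E_1})=\tr(T|_{E_1})=\tr T,
\]
contrary to \eqref{eq:traces}. This proves the claim, and the proposition follows since $d\le\rho$.
\end{proof}

As $e$ was arbitrary, we obtain the structure theorem.

\begin{theorem}\label{thm:main}
Let $X$ be a finite-dimensional locally compact metrizable Mal'tsev space.
\begin{enumerate}
\item The leaf topology is induced by $\rho$ and is locally compact. More precisely, if $U$ is a sufficiently small compact neighbourhood of a point $e$, then the component of $e$ in $U$ is a compact neighbourhood of $e$ in $X^\lambda$, on which the two topologies agree.
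\item $\dim X^\lambda=\dim X$. In particular, $X$ contains an arc if $\dim X>0$.
\item $X^\lambda$ is cohomologically locally connected over every field. That is, for each $q$, every compact neighbourhood of a point contains a smaller one such that restriction between them is zero on reduced cohomology of degree $q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $l$ be as in Proposition~\ref{prop:key}, let $U\subseteq U_l$ be a compact neighbourhood of $e$, and let $C$ be the component of $e$ in $U$. Then $\rho$ and $d$ induce the same compact topology on $C$.

The open $\rho$-ball of radius $s$ about $e$ is the union of the continua through $e$ of diameter less than $s$. For small $s$ these continua lie in $C$, so they are $\rho$-connected. Thus $(X,\rho)$ is locally compact and locally connected, and small open $\rho$-balls about $e$ are path connected by Proposition~\ref{prop:top}(3). It follows that the path component of $e$ in any open set contains a $\rho$-ball. Conversely, $\rho(e,\cdot)\le2s$ on the path component of $e$ in the open $d$-ball of radius $s$. This proves (1).

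Both $X$ and $X^\lambda$ are locally compact and metrizable, so their dimensions are determined by their compact subsets. Compact subsets of $X^\lambda$ embed in $X$, whence $\dim X^\lambda\le\dim X$. By Proposition~\ref{prop:top}(2), there are continua $K_1\supseteq K_2\supseteq\cdots$ in $X$, each of dimension $\dim X$, with diameters tending to zero. Applying (1) at their common point shows that some $K_i$ embeds in $X^\lambda$. So the dimensions are equal. If $X$ contains no arc, then $X^\lambda$ is discrete. This proves (2).

The continua $C_j$ with $j\ge l$ form a neighbourhood base at $e$ in $X^\lambda$. So (3) follows from Lemma~\ref{lem:hopf}.
\end{proof}

\begin{remark}
(1) Near $e$, the proof uses $m$ only on $U_0^3$. The theorem therefore also holds when a Mal'tsev operation is given only near each point.

(2) Finite dimension is needed. The leaves of a countably infinite power of a solenoid are copies of $\R^{\mathbb N}$.

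(3) Neither homogeneity nor a monoid structure can replace the Mal'tsev identities. The pseudo-arc is homogeneous~\cite{Bing} and contains no arc. The cone over the group of $2$-adic integers is a one-dimensional compact connected monoid whose leaf topology is not locally compact at the vertex.
\end{remark}

\section{Applications}\label{sec:app}

Theorem~\ref{thm:main} describes one leaf at a time. When $X$ is rectifiable, or is a continuum, the description is uniform over nearby leaves. We record this first, and then treat the two cases in turn. In the rectifiable case, $e$ is the distinguished point.

\begin{lemma}\label{lem:gap}
Suppose that $X$ is rectifiable or is a continuum. There are $r>0$ and neighbourhoods $V\subseteq S$ of $e$, with $V$ open and with $S=X$ if $X$ is a continuum, such that the following hold.
\begin{enumerate}
\item For each $\delta>0$ there is $\theta>0$ such that $\rho(x,y)\le\delta$ whenever $x,y\in S$, $\rho(x,y)\le r$ and $d(x,y)<\theta$.
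\item On $V$, the condition $\rho(x,y)\le r$ implies $\rho(x,y)\le r/3$, and defines an equivalence relation $x\sim y$. Moreover $\diam V<r$.
\item The quotient map $\pi:V\to Z:=V/{\sim}$ is open, and $Z$ is locally compact, separable, metrizable and zero-dimensional.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X$ is a continuum, put $S=X$ and $g(x,y)=\tau_{x,y}(e)$. Otherwise let $S$ be a compact neighbourhood of $e$ and put $g(x,y)=h_x^{-1}(y)$. In both cases $g(x,x)=e$.

Take $U$ as in Theorem~\ref{thm:main}(1), and let $C$ be the component of $e$ in $U$. Choose $r$ so that $g(x,y)\in U$ whenever $x\in S$ and $d(x,y)<2r$, and so that the closed $d$-ball $B$ of radius $r/2$ about $e$ is compact.

If $x\in S$ and $\rho(x,y)\le r$, then $g(x,\cdot)$ maps a continuum through $x$ and $y$ into $U$. Hence $g(x,y)\in C$. For such pairs, $\rho(e,g(x,y))\to0$ uniformly as $d(x,y)\to0$. In the continuum case, (1) follows from Lemma~\ref{lem:transport}(2), applied to $\id$ and $\tau_{x,y}$ with $u=e$ and $v=x$. In the other case it follows because $h_x$ maps small continua through $e$ to small continua through $x$, uniformly for $x\in S$.

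Let $V\subseteq S$ be an open ball about $e$ of radius less than $r/6$, so small that (1) applies to its points with $\delta=r/3$. If $x,y\in V$ and $\rho(x,y)\le r$, then $\rho(x,y)\le r/3$, so $x$ and $y$ lie in one component of $B$. Conversely, points of one component of $B$ satisfy $\rho\le r$. This proves (2).

Suppose that $x\sim y$, and join them by a continuum $K$ with $\diam K<r$. For $x'$ near $x$, the continuum $\tau_{x,x'}(K)$ has diameter less than $r$ and joins $x'$ to a point near $y$. Hence saturations of open sets are open, and $\pi$ is open. So $Z$ is locally compact and second countable. It maps continuously and injectively into the space of components of $B$, so it is Hausdorff and totally disconnected. This proves (3).
\end{proof}

\subsection{Loops, quasigroups and rectifiable spaces}

\begin{theorem}\label{thm:product}
Let $X$ be a finite-dimensional locally compact metrizable rectifiable space, for instance a loop or a quasigroup. Let $M$ be the leaf through $e$. Then $M$ is locally compact and locally connected, and $\dim M=\dim X$. Either $X$ is locally connected, or each point of $X$ has an open neighbourhood homeomorphic to the product of a Cantor set and a connected open subset of $M$.
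\end{theorem}

\begin{proof}
By homogeneity, $X^\lambda$ is a topological sum of copies of $M$. So the assertions about $M$ follow from Theorem~\ref{thm:main}.

By Lemma~\ref{lem:gap} and Proposition~\ref{prop:top}(4), the map $\pi$ has a continuous section $s:Z\to V$ with $s(\pi e)=e$. Choose a continuum $D$ which is a neighbourhood of $e$ in $X^\lambda$, as in Theorem~\ref{thm:main}(1), and a compact open neighbourhood $Z_1$ of $\pi e$. If both are small enough, then
\[
\Phi:Z_1\times D\longrightarrow V,\qquad\Phi(z,v)=h_{s(z)}(v)
\]
is well defined. The set $\Phi(\{z\}\times D)$ is a continuum in $V$ through $s(z)$, so $\pi\Phi(z,v)=z$. Hence $\Phi$ is injective, and is an embedding by compactness.

Let $y\to e$ and put $x=s(\pi y)$. Then $x\to e$ and $x\sim y$, so $\rho(x,y)\to0$ by Lemma~\ref{lem:gap}(1). Applying $h_x^{-1}$ to small continua through $x$ and $y$ gives $\rho(e,h_x^{-1}y)\to0$. Thus, for $y$ near $e$, we have $\pi y\in Z_1$, $h_x^{-1}y\in D$ and $y=\Phi(\pi y,h_x^{-1}y)$. The image of $\Phi$ is therefore a neighbourhood of $e$.

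Restricting $\Phi$, we obtain an open neighbourhood of $e$ homeomorphic to $Z_2\times D_2$, where $Z_2$ is compact and open in $Z$ and $D_2$ is connected and open in $M$. If $Z_2$ has an isolated point, then $X$ has a nonempty locally connected open subset, so it is locally connected by homogeneity. Otherwise $Z_2$ is a Cantor set, and homogeneity completes the proof.
\end{proof}

Once the leaves are known to be locally compact, an argument of Bredon~\cite{Bredon70} applies to them. We include it for completeness. Let $\mathcal H_q$ be the sheaf on $M$ generated by $O\mapsto\Hom(H^q_c(O),\Q)$. Recall that $M$ is a \emph{rational homology $n$-manifold} if $\mathcal H_q=0$ for $q\ne n$ and $\mathcal H_n$ is locally constant with stalk $\Q$.

\begin{corollary}\label{cor:low}
Let $X$ and $M$ be as in Theorem~\ref{thm:product}.
\begin{enumerate}
\item $M$ is a rational homology manifold.
\item If $\dim X=n\le2$, then $X$ is locally homeomorphic to $\R^n$ or to the product of $\R^n$ and a Cantor set.
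\item If $X$ is a one-dimensional continuum, then it is homeomorphic to a circle or a solenoid.
\end{enumerate}
\end{corollary}

\begin{proof}
The maps $h_x$ with $x\in M$ make $M$ rectifiable. For $x$ near $x_0$ in $M$, a small path from $x_0$ to $x$ gives an isotopy from the identity to $h_xh_{x_0}^{-1}$ which is small on any prescribed compact set. By homotopy invariance, $x\mapsto(h_x)_*\xi$ is therefore a continuous section of $\mathcal H_q$ for each germ $\xi$ at $e$. So $\mathcal H_q$ is constant, with some stalk $G_q$.

Let $n=\dim_\Q M$, so that $G_q=0$ for $q>n$. Choose a connected open set $O$ with $H^n_c(O)\ne0$. There is a spectral sequence
\[
H^p_c(O;\mathcal H_q)\Longrightarrow H^c_{q-p}(O)
\]
converging to Borel--Moore homology with compact supports \cite[Section~V.8]{Bredon}. This homology is zero in negative degrees. It is $\Q$ in degree zero, because each compact subset of $O$ lies in a subcontinuum of $O$. Let $q$ be least with $G_q\ne0$. The corner term gives
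\[
0\ne H^n_c(O)\otimes G_q\cong H^c_{q-n}(O).
\]
Hence $q=n$ and $G_n\cong\Q$, proving (1).

A second countable homology $n$-manifold with $n\le2$ is a topological $n$-manifold \cite[V.16.32]{Bredon}. This gives (2). A homogeneous continuum which is locally the product of an interval and a zero-dimensional space is a circle or a solenoid~\cite{AHO}. This gives (3).
\end{proof}

\subsection{Retracts of topological groups}

By Sipacheva's theorem~\cite{Sipacheva}, the Mal'tsev continua are exactly the continua that are retracts of topological groups. The next theorem shows that their connectivity is governed by the same criteria as that of finite-dimensional compact connected abelian groups.

\begin{theorem}\label{thm:continua}
Let $X$ be a finite-dimensional Mal'tsev continuum. Then every path component of $X$ is dense, and the following are equivalent:
\begin{enumerate}
\item $X$ is locally connected;
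\item $X$ is path connected;
\item $H^1(X;\Z)$ is finitely generated.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the notation of Lemma~\ref{lem:gap} and begin with three observations.

First, $d$ and $\rho$ are uniformly equivalent on each continuum of diameter at most $r$. Such a continuum is therefore connected in $X^\lambda$. So points with $\rho(x,y)<r$ lie in the same leaf.

Second, each neighbourhood of $e$ contains a compact set $F\subseteq V$ such that $e\in F$ and $\pi(F)$ is open. Indeed, take a small compact neighbourhood $F_0$ of $e$ and a compact open set $\Omega$ with $\pi e\in\Omega\subseteq\pi(F_0)$, and put $F=F_0\cap\pi^{-1}\Omega$. We write $\widetilde F$ for the open set $\pi^{-1}\pi(F)$.

Third, by Lemma~\ref{lem:transport}(2), we have $X=X^\lambda$ as soon as there is a point $u$ such that
\begin{equation}\label{eq:criterion}
\rho(u,\tau_{a,b}u)\longrightarrow0\qquad\text{as }d(a,b)\to0.
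\end{equation}

For the rest of the proof, let $\omega$ be given by Lemma~\ref{lem:transport} for $L=X$ and $\delta=r/2$.

\smallskip
\noindent\emph{Density.}
Let $w,x\in X$ and $0<\zeta<\omega/3$. Choose $F$ as above, and an open set $G$ with $F\subseteq G\subseteq\widetilde F$, such that $\tau_{e,v}$ moves points by less than $\zeta$ for all $v\in G$. Choose $\varepsilon$ such that, for $v\in F$ and $d(y,y')<\varepsilon$, the map $\tau_{e,v}\tau_{y',y}$ sends $e$ into $G$ and moves points by less than $2\zeta$. Take an $\varepsilon$-chain $w=x_0,\dots,x_q=x$.

We construct $v_i\in F$ such that $\tau_{e,v_i}(x_i)$ lies in the leaf of $w$, starting from $v_0=e$. Given $v_i$, put
\[
f=\tau_{e,v_i}\tau_{x_{i+1},x_i},\qquad v'=f(e)\in G.
\]
The maps $f$ and $\tau_{e,v'}$ agree at $e$ and are $\omega$-close. By Lemma~\ref{lem:transport}(2), the point $\tau_{e,v'}(x_{i+1})$ lies in the leaf of $f(x_{i+1})=\tau_{e,v_i}(x_i)$. Choose $v_{i+1}\in F$ with $v_{i+1}\sim v'$. A path from $v'$ to $v_{i+1}$ yields a path from $\tau_{e,v'}(x_{i+1})$ to $\tau_{e,v_{i+1}}(x_{i+1})$, which completes the step. The last point $\tau_{e,v_q}(x)$ is within $\zeta$ of $x$. So the leaf of $w$ is dense.

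\smallskip
\noindent\emph{$(1)\Leftrightarrow(2)$.}
Proposition~\ref{prop:top}(3) gives one direction. If $X$ is path connected, then $X^\lambda$ is connected, locally compact and metrizable, and hence $\sigma$-compact. By Baire's theorem, some compact subset of $X^\lambda$ has an interior point $u$ in $X$. The two topologies agree on that subset, so \eqref{eq:criterion} holds.

\smallskip
\noindent\emph{$(1)\Rightarrow(3)$.}
Let $u_1,\dots,u_p\in H^1(X;\Q)$ be linearly independent. The component of $\mu_p^*(u_1\cdots u_p)$ of multidegree $(1,\dots,1)$ is the antisymmetrization of $u_1\otimes\dots\otimes u_p$, which is nonzero. So $p\le\dim X$, and $H^1(X;\Z)$ has finite rank. As $X$ is locally path connected, the lifting criterion embeds $[X,S^1]$ in $\Hom(\pi_1X,\Z)$, and hence in a power of $\Z$. A subgroup of finite rank in such a power projects injectively to finitely many coordinates, so it is finitely generated.

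\smallskip
\noindent\emph{$(3)\Rightarrow(1)$.}
Fix $F$ as above and put $\Omega=\pi(F)$. Choose $\eta$ so small that the translations $\tau_{x,y}$ with $d(x,y)<\eta$ move points by less than $\min(r,\omega)/4$, and that any composite of two of them maps $F$ into $\widetilde F$. Such a translation maps continua of diameter less than $r/2$ to continua of diameter less than $r$. It therefore preserves $\sim$ whenever the points concerned and their images lie in $V$. Hence it induces a map
\[
c(x,y):\Omega\longrightarrow\Omega,\qquad\pi v\longmapsto\pi(\tau_{x,y}v)\quad(v\in F).
\]

Suppose that $\diam\{x,y,z\}<\eta$, and that $v,v'\in F$ satisfy $v'\sim\tau_{x,y}v$. Then
\[
\tau_{y,z}v'\sim\tau_{y,z}\tau_{x,y}v\sim\tau_{x,z}v.
\]
The second relation follows from Lemma~\ref{lem:transport}(2), since the two maps agree at $x$. Also $c(x,x)=\id$. Thus $c$ is an $\eta$-cocycle with values in the permutations of $\Omega$, composed from left to right.

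Take $\theta$ from Lemma~\ref{lem:chains} with $K=K_1=K_2=X$, and let $d(a,b)<\theta$. Let $B$ be a clopen neighbourhood of $\pi e$ in $\Omega$. The compact set $F\cap\pi^{-1}B$ lies in the open set $\pi^{-1}B$. So there is $\varepsilon\in(0,\theta)$ such that $c(x,y)$ maps $B$ into $B$ whenever $d(x,y)<\varepsilon$. Since $c(a,b)$ is a product along an $\varepsilon$-chain, it also maps $B$ into $B$.

As $B$ was arbitrary, $c(a,b)$ fixes $\pi e$. In other words, $e\sim\tau_{a,b}e$ whenever $d(a,b)<\theta$. Lemma~\ref{lem:gap}(1) now gives \eqref{eq:criterion} with $u=e$.
\end{proof}

Recall that a \emph{dendrite} is a locally connected continuum containing no simple closed curve.

\begin{corollary}\label{cor:dendrite}
Let $X$ be a one-dimensional continuum with $H^1(X;\Z)=0$, for instance a nondegenerate tree-like continuum. Then $X$ is a retract of a topological group if and only if it is a dendrite.
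\end{corollary}

\begin{proof}
If $X$ is such a retract, it is locally connected by Theorem~\ref{thm:continua}. Since $\dim X=1$, maps from closed subsets of $X$ to $S^1$ extend to $X$. A simple closed curve in $X$ would therefore give a nonzero class in $H^1(X;\Z)$. Conversely, dendrites are planar absolute retracts~\cite{Kuratowski}, and hence retracts of the group $\R^2$.
\end{proof}

Tree-like continua need not have the fixed point property~\cite{Bellamy}, so the theorem of \cite{vMR} does not apply to them directly.

\section{Conclusion and future directions}\label{sec:end}

In the finite-dimensional locally compact metrizable setting, the Mal'tsev identities alone force locally compact leaves of full dimension (Theorem~\ref{thm:main}). For loops and quasigroups this gives the local product decomposition known for groups (Theorem~\ref{thm:product}). For continua that are retracts of topological groups, it reduces local connectedness to a condition on one cohomology group (Theorem~\ref{thm:continua}).

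Three problems are left open. First, we have not shown that the leaves are absolute neighbourhood retracts, or that the leaves of a loop are manifolds in dimensions above two. Lemma~\ref{lem:hopf} treats one field at a time, and does not give local connectedness over $\Z$. Second, Gleason's theorem on arcs holds for groups of any dimension, whereas Lemmas~\ref{lem:hopf} and~\ref{lem:haar} need finite dimension. We do not know whether every nondegenerate Mal'tsev continuum contains an arc. Third, one may try to remove metrizability. In particular, is every finite-dimensional compact connected Hausdorff Mal'tsev space metrizable?

\end{document}
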